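\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{If a Minkowski billiard is projective on a set of positive measure, it is standard there}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Glutsyuk and Matveev proved that a Minkowski billiard which is projective on an open part of the phase space comes from a piece of a quadric. We replace open sets by sets of positive measure and remove the assumptions of smoothness and strict convexity. To every convex body we assign countably many quadratic forms such that any projective reflection which agrees with the Minkowski reflection on a set of positive measure is the standard reflection of one of them. For almost every reflecting hyperplane, the agreement is accounted for by countably many quadrics; an example shows that ``almost every'' is needed. We also show that $n$ nearby directions suffice in the local theorem of Glutsyuk and Matveev.
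\end{abstract}

\section{Introduction}

The Euclidean law of reflection has two well-known extensions: the projective billiards of Tabachnikov \cite{Tab}, and the Minkowski billiards of Gutkin and Tabachnikov \cite{GT}, see also \cite{AO}. A Minkowski billiard is governed by a convex body $T$ in the space of momenta. Glutsyuk \cite{Glu} showed that it is projective only if $T$ is an ellipsoid, provided that $\partial T$ is $C^6$-smooth and positively curved. Glutsyuk and Matveev \cite{GM} proved this for strictly convex bodies with $C^1$-smooth boundary. They also localised the result: if the two laws agree for an open set of reflecting hyperplanes and an open set of velocities, then the corresponding part of $\partial T$ lies on a quadric.

In this paper we describe when the two laws agree on a set of positive measure. The body $T$ is arbitrary, and in Theorem \ref{t1} so is the set of reflecting hyperplanes.

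We start with the definitions. Let $n\ge2$, let $V=\R^{n*}$ be the space of momenta and $V^*=\R^n$ the space of velocities. We fix an auxiliary Euclidean norm. Let $T\subset V$ be a convex body, that is, a compact convex set with nonempty interior. \emph{Area} means the $(n-1)$-dimensional Hausdorff measure, and ``countable'' includes ``finite''. Almost every point $p\in\partial T$ is \emph{regular}: it has a unique outer unit normal $\nu(p)\in V^*$. This normal is the velocity of a particle with momentum $p$.

Suppose that the tangent hyperplane to the table $K\subset\R^n$ at the point of collision is the kernel of $a\in V\setminus\{0\}$. We call $a$ a \emph{direction}. If the line $p+\R a$ meets the interior of $T$, let $\sigma_ap$ be its second point of intersection with $\partial T$. The involution $\sigma_a$ is locally Lipschitz and so preserves null sets. The \emph{Minkowski reflection} sends $\nu(p)$ to $\nu(\sigma_ap)$. It is defined for almost every $p$ with $\pr{\nu(p)}a\neq0$.

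A \emph{projective reflection} from the same hyperplane is a linear involution
$$Hv=v-2\pr va N,\qquad N\in V^*,\quad \pr Na=1 .$$
We call the pair $(a,N)$ a \emph{mirror}; the pairs $(ca,N/c)$ give the same $H$. A projective billiard assigns a mirror to each point of $\partial K$, and we do not even assume that this assignment is measurable. Put $p'=\sigma_ap$. Since $\pr{\nu(p)}a$ and $\pr{\nu(p')}a$ have opposite signs, $H\nu(p)$ is a positive multiple of $\nu(p')$ exactly when
\begin{equation}\label{coin}
\frac{\nu(p)}{\pr{\nu(p)}a}+\frac{\nu(p')}{\pr{\nu(p')}a}=2N .
\end{equation}
The \emph{coincidence set} $E(a,N)$ consists of those $p\in\partial T$ for which $p'$ is defined, $p$ and $p'$ are regular, and \eqref{coin} holds. It is a Borel set invariant under $\sigma_a$.

We identify a quadratic form $B$ on $V$ with the corresponding symmetric bilinear form and with the linear map $V\to V^*$. A mirror is \emph{standard for $B$} if $B(a,a)\ne0$ and
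$$N=N_B(a):=\frac{Ba}{B(a,a)} .$$
For nondegenerate $B$ this says that $H$ is the orthogonal reflection in the Euclidean or pseudo-Euclidean structure dual to $B$.

\begin{example}\label{e1}
Let $Q$ be a quadric whose equation has quadratic part $B$. If both ends of a chord lie on $Q$, and $Q$ is smooth and tangent to $\partial T$ at both, then \eqref{coin} holds with $N=N_B(a)$. The tangency is automatic at almost every point of $Q\cap\partial T$. So every quadric that meets $\partial T$ in a set of positive area produces coincidences. Since $\partial T$ may contain pieces of paraboloids and hyperboloids, we have to allow degenerate and indefinite forms.
\end{example}

One mirror is standard for many forms. Our main result says that a single countable list of forms serves all reflecting hyperplanes.

\begin{theorem}\label{t1}
For every convex body $T$ there is a countable family of quadratic forms such that every mirror whose coincidence set has positive area is standard for one of these forms.
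\end{theorem}

Thus, for any table and any projective billiard in it, the set of boundary points at which the two laws agree with positive probability splits into countably many parts. On each part, the projective billiard is the standard billiard of one constant form.

The next theorem is the converse of Example \ref{e1}. A union of two hyperplanes counts as a quadric.

\begin{theorem}\label{t2}
For every convex body $T$ there are countably many quadrics $Q_j$ and a Lebesgue null set $Z$ of directions with the following property. If $(a,N)$ is a mirror with $a\notin Z$, then for almost every $p\in E(a,N)$ there is $j$ such that both $p$ and $\sigma_ap$ lie on $Q_j$, and the mirror is standard for the quadratic part of the equation of $Q_j$.
\end{theorem}

If $K$ and $T$ are strictly convex with $C^1$-smooth boundaries, each ordered pair $(p,p')$ of distinct points of $\partial T$ determines one collision. It occurs at the point of $\partial K$ whose outer conormal is a positive multiple of $p-p'$, and it changes the momentum from $p$ to $p'$.

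\begin{corollary}\label{cor}
In this setting, suppose that the Minkowski billiard agrees with a projective billiard on a measurable set of pairs $(p,p')$ which makes up a fraction $\delta>0$ of $\partial T\times\partial T$. Then a single quadric contains at least the fraction $\delta$ of the area of $\partial T$.
\end{corollary}

The case $\delta=1$ contains the main theorem of \cite{GM}. If $\partial T$ is analytic, any $\delta>0$ forces $T$ to be an ellipsoid.

\begin{example}
Finitely many forms or quadrics do not suffice. Perturb a ball in a sequence of disjoint caps, so that the caps contain open pieces of ellipsoids with pairwise nonproportional forms. All these forms are needed, because $2N_B=d\log|B(a,a)|$ determines $B$ up to a factor on any open set of directions. Nor need the sets $Q_j\cap\partial T$ have interior points: perturb the radial function of a ball by a small smooth function whose zero set is nowhere dense and has positive area.
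\end{example}

Collisions $(q,p)\in\partial K\times\partial T$ also carry the Liouville measure $|\pr{\nu(p)}{a(q)}|\,dq\,dp$, where $a(q)$ is the unit conormal of $K$. The set $Z$ is negligible for this measure if the surface area measure of $K$ is absolutely continuous, for instance if $\partial K$ is $C^2$-smooth and positively curved. One might expect the conclusion of Theorem \ref{t2} to hold at Liouville-almost every collision for every strictly convex table. We show in Proposition \ref{counter} that it does not. Theorem \ref{t1} holds for all tables.

The most general result of \cite{GM} concerns two $C^1$-smooth hypersurfaces which need not be convex. There one cannot pass to sets of positive area.

\begin{example}
Let $f$ be smooth and strictly increasing, with $f'=0$ on a Cantor set of positive length. Consider the curves $z=f(y)$ and $z=f(y)+1$. All chords joining their points over the Cantor set satisfy \eqref{coin} with $N$ proportional to $dz$. No conic contains a subset of positive length of these points, since it would then contain a horizontal line through infinitely many of them.
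\end{example}

One can, however, replace the open set of directions by a finite one. Let $S_1,S_2\subset V$ be $C^1$-smooth hypersurfaces through distinct points $O_1,O_2$, both transversal to $a_0=O_1-O_2$ there. Fix a small connected neighbourhood $S_1'$ of $O_1$ in $S_1$. Call a direction $a$ close to $a_0$ \emph{projective} if \eqref{coin} holds, with one and the same $N$, for all chords parallel to $a$ from $S_1'$ to $S_2$.

\begin{theorem}\label{t3}
There is a neighbourhood of $a_0$, depending on $S_1'$ and $S_2$, such that if it contains $n$ linearly independent projective directions, then the germs of $S_1$ at $O_1$ and of $S_2$ at $O_2$ lie on one quadric.
\end{theorem}

In \cite[Theorem 3]{GM} all directions close to $a_0$ are assumed to be projective. The number $n$ cannot be lowered: for any hypersurface of revolution, all directions orthogonal to the axis are projective.

When \eqref{coin} holds on a connected open set, it integrates to the statement that $\sigma_a$ is the restriction of an affine reflection. This is the first step in \cite{GM}. It links the problem to the Bertrand--Brunn characterisation of ellipsoids by midpoints of parallel chords. Versions of that characterisation for open sets of directions are in \cite{Gru} and \cite[Theorem 2]{ABM}, and versions for unbounded sets and restricted families of chords are in \cite{Sol1,Sol2}. For Theorems \ref{t1} and \ref{t2} this step is unavailable, since a function whose derivative vanishes on a set of positive measure need not be constant on any large part of it. Moreover, the curvature of a strictly convex body may vanish almost everywhere.

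We work with infinitesimal data instead. The normal field $m$ of Section \ref{s21} is a one-direction analogue of the Joachimsthal-type field by which Arnold and Tabachnikov \cite{AT} characterise ellipsoids. Identity \eqref{cubic} plays the part of the vanishing of the cubic form in the classical Pick--Berwald theorem. The proof of Theorem \ref{t3} takes from \cite{GM} the affine reflections and the idea of passing from their products to vector fields. It combines them with the usual proof of Cartan's closed subgroup theorem.

\section{Proof of Theorem \ref{t1}}

In Section \ref{s21} we attach a quadratic form $\beta_p$ to almost every point of a coincidence set. In Section \ref{s22} we show that, for all but countably many mirrors, $\beta_p$ is independent of $p$ along a two-dimensional subspace. In Sections \ref{s23} and \ref{s24} we deduce that nearby mirrors have proportional forms and hence are standard for a common form. This argument does not cover the flat and cylindrical parts of $\partial T$, which are treated in Section \ref{s25}.

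For a regular point $p$, let $\tau_p=\ker\nu(p)\subset V$ be the tangent hyperplane. We use Alexandrov's theorem in the following form, see \cite[Theorem 14.25]{Vil}. \emph{At almost every $p\in\partial T$ the map $\nu$, defined on the set of regular points, is differentiable, and $\II_p(\xi,\zeta)=\pr{d\nu(\xi)}\zeta$ is a symmetric nonnegative form on $\tau_p$.} We call such $p$ \emph{Alexandrov points}.

If a function vanishes on a measurable subset of $\partial T$ and is differentiable at a regular density point $p$ of this subset, its differential vanishes on $\tau_p$. Hence an identity between differentiable functions on a measurable set may be differentiated at almost every point of that set.

\subsection{The quadratic form of a chord}\label{s21}

Fix a mirror $(a,N)$ and write $\sigma_ap=p+t(p)a$. At the regular points where $\sigma_a$ is defined, put
$$m(p)=-\frac{t(p)}2\,\frac{\nu(p)}{\pr{\nu(p)}a}.$$
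This is a positive multiple of $\nu(p)$. For $p\in E(a,N)$ write $p'=\sigma_ap$, $m=m(p)$, $m'=m(p')$. Since $t(p')=-t(p)$, equation \eqref{coin} gives
\begin{equation}\label{mm}
\pr ma=-\frac t2,\qquad \pr{m'}a=\frac t2,\qquad m'-m=tN .
\end{equation}
The function $t$ is differentiable at $p$, because $p$ and $p'$ are regular. For $\xi\in\tau_p$ the vector $\xi+dt(\xi)a$ lies in $\tau_{p'}$. Pairing it with $m'$ and using \eqref{mm}, we get
\begin{equation}\label{dt}
dt(\xi)=-2\pr N\xi .
\end{equation}

At an Alexandrov point $p\in E(a,N)$, define a symmetric form $\beta_p$ on $V=\tau_p\oplus\R a$ by
\begin{equation}\label{beta}
\beta_pa=N,\qquad \beta_p|_{\tau_p\times\tau_p}=|m(p)|\,\II_p .
\end{equation}
Then
\begin{equation}\label{dm}
dm(\xi)=\beta_p\xi\qquad\text{for }\xi\in\tau_p .
\end{equation}
Indeed, the two sides agree on $\tau_p$ because $m=|m|\nu$, and they agree on $a$ by \eqref{mm} and \eqref{dt}.

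\subsection{Turning the mirror}\label{s22}

\begin{proposition}\label{turn}
Let $p\in E(a,N)$ be an Alexandrov point and $p'=\sigma_ap$. Let $(a_k,N_k)$ be mirrors such that $p'\in E(a_k,N_k)$ and $a_k=a+\eps_kb+o(\eps_k)$, where $\eps_k>0$ and $\eps_k\to0$. Then
$$\frac{N_k-N}{\eps_k}\longrightarrow\beta_pb-2\pr NbN .$$
\end{proposition}

\begin{proof}
The points $p_k=\sigma_{a_k}p'=p'-t_ka_k$ are regular, and $t_k\to t=t(p)$. We have
$$p_k-p=(t-t_k)a-t_k(a_k-a),\qquad \pr m{p_k-p}=o(|p_k-p|).$$
As $\pr ma\ne0$, the quotient $(p_k-p)/\eps_k$ converges to the only vector of $\tau_p$ lying in $-tb+\R a$. This vector is
$$\xi=-tb-2\pr mb\,a .$$
By \eqref{dm} and \eqref{mm},
$$m(p_k)=m+\eps_k\beta_p\xi+o(\eps_k),\qquad
\pr{m(p_k)}{a_k}=-\frac t2-\eps_k\pr{m'}b+o(\eps_k);$$
here we used $\pr N\xi+\pr mb=-t\pr Nb-\pr mb=-\pr{m'}b$. Equation \eqref{coin} for the $k$-th mirror reads
$$2N_k=\frac{m(p_k)}{\pr{m(p_k)}{a_k}}+\frac{m'}{\pr{m'}{a_k}} .$$
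The coefficient of $\eps_k$ on the right is
$$-\frac2t\,\beta_p\xi-\frac4{t^2}\pr{m'}b(m'-m)
=2\beta_pb+\frac4t\pr{m-m'}bN=2\beta_pb-4\pr NbN .\qedhere$$
\end{proof}

Until the end of Section \ref{s24} we normalise mirrors by $|a|=1$. Call a mirror \emph{flexible} if its coincidence set $E$ has positive area and there is a vector $b\notin\R a$ such that $\beta_pb$ is the same for almost all $p\in E$.

\begin{proposition}\label{flex}
Among the mirrors whose coincidence sets have positive area, all but countably many are flexible.
\end{proposition}

\begin{proof}
Represent such a mirror by the point $(a,N,\mathbf 1_E)$ of the separable metric space $V\times V^*\times L^1(\partial T)$. The resulting subset has countably many isolated points. Let $(a,N)$ be a non-isolated one, and let $(a_k,N_k)\ne(a,N)$ converge to it, with coincidence sets $E_k$. Two different mirrors with the same $a$ have disjoint coincidence sets, so $a_k\neq a$ for large $k$. After passing to a subsequence, $(a_k-a)/|a_k-a|$ tends to a unit vector $b\perp a$, and the areas of the sets $E\setminus E_k$ have a finite sum.

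By the Borel--Cantelli lemma, almost every point of $E$ lies in $E_k$ for all large $k$. Since $\sigma_a$ preserves $E$ and null sets, the same is true of $\sigma_ap$ for almost every $p\in E$. By Proposition \ref{turn}, for almost every $p\in E$,
$$\beta_pb=2\pr NbN+\lim_{k\to\infty}\frac{N_k-N}{|a_k-a|}.$$
The right-hand side does not depend on $p$.
\end{proof}

For each flexible mirror we choose such a vector $b$ once and for all, and put
$$W=\operatorname{span}(a,b),\qquad v(p)=\pr{m(p)}a\,b-\pr{m(p)}b\,a .$$
The vector $v(p)$ spans the line $W\cap\tau_p$. Outside a null subset of $E$, the restriction of $\beta_p$ to $W\times V$ is independent of $p$.

\subsection{Nearby mirrors have proportional forms}\label{s23}

Objects attached to a mirror $(a_i,N_i)$ now carry the index $i$, and we drop $p$ from the notation.

\begin{proposition}\label{merge}
Consider two flexible mirrors. Let $C$ be the set of Alexandrov points of $E_1\cap E_2$ at which
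\begin{equation}\label{angle}
4\,\II(v_1,v_2)^2>\II(v_1,v_1)\,\II(v_2,v_2).
\end{equation}
Then $\beta_1$ is a positive multiple of $\beta_2$ at almost every point of $C$.
\end{proposition}

\begin{proof}
Write $m_1=\kappa m_2$, where $\kappa$ is a positive function differentiable at the points of $C$. Put $D=\beta_1-\kappa\beta_2$ and $\eta=d\kappa$, and let $g$ be the restriction of $\beta_2$ to $\tau_p$. The restriction of $\beta_1$ to $\tau_p$ is $\kappa g$. Below, $\xi$ denotes a vector of $\tau_p$. By \eqref{dm},
\begin{equation}\label{D}
D\xi=\eta(\xi)\,m_2 .
\end{equation}
Also by \eqref{dm},
$$dv_i(\xi)=\beta_i(\xi,a_i)b_i-\beta_i(\xi,b_i)a_i\in W_i .$$
It follows that $\pr{m_i}{dv_i(\xi)}=-\beta_i(\xi,v_i)$, and therefore
\begin{equation}\label{dv}
\pr{m_2}{dv_i(\xi)}=-g(\xi,v_i),\qquad i=1,2 .
\end{equation}

After a null set is removed from $C$, both $\beta_1$ and $\beta_2$ are independent of $p$ on $W_1\times W_2$. So for fixed $w_1\in W_1$ and $w_2\in W_2$ the function $D(w_1,w_2)$ is differentiable on $C$, and its derivative along $\xi$ is $-\eta(\xi)\beta_2(w_1,w_2)$.

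By \eqref{D}, we have $D(v_1,v_2)=0$ on $C$. Differentiating this identity gives
$$-\eta(\xi)g(v_1,v_2)+D(dv_1(\xi),v_2)+D(v_1,dv_2(\xi))=0$$
almost everywhere on $C$. By \eqref{D} and \eqref{dv}, this means
\begin{equation}\label{cubic}
\eta(\xi)g(v_1,v_2)+\eta(v_2)g(\xi,v_1)+\eta(v_1)g(\xi,v_2)=0 .
\end{equation}
The choices $\xi=v_1$ and $\xi=v_2$ give a homogeneous linear system for $\eta(v_1),\eta(v_2)$. Its determinant $4g(v_1,v_2)^2-g(v_1,v_1)g(v_2,v_2)$ is nonzero by \eqref{angle}, so $\eta(v_1)=\eta(v_2)=0$. As $g\ge0$, inequality \eqref{angle} also gives $g(v_1,v_2)\neq0$. Now \eqref{cubic} shows that $\eta=0$ almost everywhere on $C$.

By \eqref{D}, the kernel of $D$ contains $\tau_p$. Thus $D=\gamma\,m_2\otimes m_2$ for some function $\gamma$, and $D(v_1,a_2)=0$ almost everywhere on $C$. We differentiate the last identity along $\xi=v_2$ and use $\eta=0$ and \eqref{dv}:
$$0=D(dv_1(v_2),a_2)=-\gamma\,g(v_1,v_2)\pr{m_2}{a_2}.$$
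Hence $\gamma=0$, that is, $\beta_1=\kappa\beta_2$.
\end{proof}

\subsection{Countably many forms suffice away from cylinders}\label{s24}

\begin{proposition}\label{core}
Let $\Sigma$ be a measurable set of regular points such that $\{p\in\Sigma\mid\pr{\nu(p)}u=0\}$ is null for every $u\in V\setminus\{0\}$. Then there is a countable family of forms such that every mirror for which $E\cap\Sigma$ has positive area is standard for one of them.
\end{proposition}

\begin{proof}
Every mirror $(a,N)$ is standard for $N\otimes N$. So, by Proposition \ref{flex}, it is enough to consider the set $\mathcal M$ of flexible mirrors for which $E\cap\Sigma$ has positive area.

For a mirror in $\mathcal M$ we have
\begin{equation}\label{pos}
\II(v,v)>0\quad\text{almost everywhere on }E\cap\Sigma .
\end{equation}
Indeed, the restriction of $\beta_p$ to the plane $W$ is a fixed form, which is nonzero since $\beta_p(a,a)=1$. It has at most two isotropic lines. If $\II(v,v)=0$, then $v$ spans one of them, and so $\nu(p)$ annihilates one of two fixed nonzero vectors. This happens only on a null subset of $\Sigma$.

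Let $y=v/|v|$ on $E\cap\Sigma$ and $y=0$ elsewhere. Give $\mathcal M$ the separable metric induced by $(a,N,y)\in V\times V^*\times L^1(\partial T,V)$. We claim that each $\mu\in\mathcal M$ has a neighbourhood $\mathcal U$ such that for any $\mu_0,\dots,\mu_n\in\mathcal U$, not necessarily distinct:
\begin{itemize}
\item[(i)] $\pr{N_i}{a_k}\ne0$ for all $i,k$;
\item[(ii)] the points of $E_0\cap\dots\cap E_n$ at which \eqref{angle} holds for all pairs $v_i,v_k$ form a set of positive area.
\end{itemize}
Property (i) follows from $\pr Na=1$. If (ii) failed in every neighbourhood, there would be $n+1$ sequences tending to $\mu$ for which all the sets in (ii) are null. Along a subsequence, their functions $y$ converge almost everywhere to that of $\mu$. Since $|y|$ takes only the values $0$ and $1$, it follows from \eqref{pos} that almost every point of $E\cap\Sigma$ eventually belongs to the sets in (ii). This is a contradiction, and the claim is proved.

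Countably many of the neighbourhoods $\mathcal U$ cover $\mathcal M$. It remains to find one form for each of them. Choose $\mu_1,\dots,\mu_n\in\mathcal U$ whose directions span the same subspace $Y\subset V$ as the directions of all mirrors of $\mathcal U$. Let $\mu_0\in\mathcal U$ be arbitrary. By (ii) and Proposition \ref{merge}, there is a point at which
$$\beta_k=\kappa_k\beta_1,\qquad \kappa_k>0,\qquad k=0,\dots,n .$$
Evaluating on $(a_k,a_1)$ gives $\pr{N_k}{a_1}=\kappa_k\pr{N_1}{a_k}$. By (i),
$$\beta_1a_k=\frac{N_k}{\kappa_k}=\frac{\pr{N_1}{a_k}}{\pr{N_k}{a_1}}\,N_k,\qquad k=1,\dots,n .$$
Thus the restriction of this form $\beta_1$ to $Y\times V$ depends neither on $\mu_0$ nor on the point. Fix one symmetric form $B$ with this restriction. Since $a_0\in Y$, we get $N_0=\kappa_0\beta_1a_0=\kappa_0Ba_0$. So every $\mu_0\in\mathcal U$ is standard for $B$.
\end{proof}

\subsection{Flat and cylindrical parts of the boundary}\label{s25}

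We now prove Theorem \ref{t1} by induction on $n$. There are countably many subspaces $L_i\subset V^*$, and disjoint measurable sets $\Sigma_i$ of regular points covering almost all of $\partial T$, such that
\begin{equation}\label{min}
\nu(\Sigma_i)\subset L_i,\qquad \{p\in\Sigma_i\mid\nu(p)\in L\}\text{ is null for every subspace }L\subsetneq L_i .
\end{equation}
To construct them, take $d=1,\dots,n$ in turn. Among the points not yet removed, consider the sets $\{\nu\in L\}$ of positive area with $\dim L=d$. Any two of them overlap in a null set, so there are countably many. Make them disjoint and remove them.

Let $E(a,N)$ have positive area. Then for some $i,k$ the set
$$E'=\{p\in E(a,N)\cap\Sigma_i\mid\sigma_ap\in\Sigma_k\}$$
has positive area. On $E'$ we have $\nu\in L_i\cap HL_k$, so $L_i\subset HL_k$ by \eqref{min}. By symmetry, $HL_i=L_k$. It suffices to find countably many forms for each pair $(i,k)$. There are four cases, and only the first two occur when $n=2$.

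\medskip\noindent\emph{Case 1: $L_i=V^*$.} Apply Proposition \ref{core} with $\Sigma=\Sigma_i$.

\medskip\noindent\emph{Case 2: $\dim L_i=1$.} Let $\lambda,\lambda'$ span $L_i,L_k$. Equation \eqref{coin} says that the mirror is standard for the form $x\mapsto\pr\lambda x\pr{\lambda'}x$.

\medskip\noindent\emph{Case 3: $1<\dim L_i<n$ and $L_k=L_i$.} Here $N\in L_i$ by \eqref{coin}. Let $\pi$ be the projection of $V$ to its quotient by the annihilator of $L_i$; the dual of this quotient is $L_i$. For $p\in E'$, the points $\pi p$ and $\pi\sigma_ap$ are regular boundary points of $\pi T$ with the same outer normals as $p$ and $\sigma_ap$. They are the ends of a chord parallel to $\pi a$ through the interior of $\pi T$. Hence $\pi E'$ is contained in the coincidence set of the mirror $(\pi a,N)$ for $\pi T$. That set is not null in $\partial(\pi T)$, since otherwise its preimage would have zero area. We apply the induction hypothesis to $\pi T$ and pull the forms back to $V$.

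\medskip\noindent\emph{Case 4: $1<\dim L_i<n$ and $L_k\ne L_i$.} Put $M=L_i\cap L_k$. The map $H$ is the identity on $\{v\in L_i\mid\pr va=0\}$, which is a hyperplane in $L_i$. So this hyperplane equals $M$. In particular, $M\neq0$, $M$ annihilates $a$, and $M$ divides $L_k$ into two open half-spaces. For $p\in E'$ the normal $\nu(\sigma_ap)$ lies in one of them. Splitting into two subcases and shrinking $E'$, we may assume that it always lies in a prescribed one.

Suppose that for two such mirrors $E_1'\cap E_2'$ has positive area. For $p$ in this intersection, put $x=\sigma_{a_2}p-\sigma_{a_1}p$ and $\nu_j=\nu(\sigma_{a_j}p)$. Then $M$ annihilates $x$, and $\nu_2\in c\nu_1+M$ with $c>0$. By convexity,
$$\pr{\nu_1}x\le0\le\pr{\nu_2}x=c\pr{\nu_1}x .$$
So $\nu_2$ supports $T$ at the regular point $\sigma_{a_1}p$, and $\nu_1=\nu_2$. Consequently $\nu(p)$ is an eigenvector of $H_2H_1$. By \eqref{min}, one eigenspace of $H_2H_1$ contains $L_i$. Its eigenvalue is $1$, because $H_2H_1$ is the identity on $M$. Thus $H_1=H_2$ on $L_i$, which implies that $N_1$ and $N_2$ are parallel.

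Mirrors with nonparallel $N$ therefore have sets $E'$ that are disjoint up to null sets. So only countably many lines $\R N$ occur, and we take one form $N\otimes N$ for each. This completes the proof of Theorem \ref{t1}.

\section{Proof of Theorem \ref{t2}}

We deduce Theorem \ref{t2} from Theorem \ref{t1} and Proposition \ref{turn}, and then prove Corollary \ref{cor}. In Section \ref{s32} we show that the set $Z$ can matter. Directions are taken in the unit sphere $S^{n-1}\subset V$.

\subsection{The ends of almost every chord lie on a common quadric}

Let $B$ be one of the forms of Theorem \ref{t1}, and consider the Borel set
$$\mathcal E=\{(a,p)\in S^{n-1}\times\partial T\mid B(a,a)\ne0,\ p\in E(a,N_B(a))\}.$$
By Theorem \ref{t1} and Fubini's theorem, it is enough to find countably many polynomials with quadratic part $B$ such that, for almost every $(a,p)\in\mathcal E$, one of them vanishes at both $p$ and $p'=\sigma_ap$.

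The involution $(a,p)\mapsto(a,p')$ preserves $\mathcal E$ and null sets. Hence, for almost every $(a,p)\in\mathcal E$, the point $p$ is an Alexandrov point and $a$ is a density point of $\{c\mid(c,p')\in\mathcal E\}$. Proposition \ref{turn} then applies to every unit vector $b\perp a$, with $N_k=N_B(a_k)$. The derivative of $N_B$ at $a$ along $b$ is $Bb/B(a,a)-2\pr NbN$. So $\beta_pb=Bb/B(a,a)$. The same equality holds for $b=a$, and therefore $\beta_p=B/B(a,a)$. Put $x=p'-p=ta$. Restricting to $\tau_p$ and using \eqref{beta}, we obtain
\begin{equation}\label{osc}
B|_{\tau_p}=-\frac{B(x,x)}{2\pr{\nu(p)}x}\,\II_p .
\end{equation}

Suppose first that $B|_{\tau_p}\ne0$. Then $B|_{\tau_p}=c(p)\II_p$ for a unique number $c(p)\ne0$, which does not depend on $a$. By \eqref{osc}, the polynomial
$$F_p(y)=B(y-p,y-p)+2c(p)\pr{\nu(p)}{y-p}$$
vanishes at $p$ and at $p'$. It is irreducible over $\R$: otherwise one factor would be proportional to $\pr{\nu(p)}{y-p}$, and $B$ would vanish on $\tau_p$. For fixed $p$, the map $a\mapsto\sigma_ap$ and its local inverses preserve null sets. So, by Fubini's theorem, for almost every $(a,p)$ in the present case $F_p$ vanishes on a subset of $\partial T$ of positive area. The common zeros of two nonproportional irreducible polynomials form a set of zero area. Hence only countably many of the polynomials $F_p$ have this property, as required.

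Suppose now that $B|_{\tau_p}=0$. Then $B(y,y)=\pr{\nu(p)}y\pr\lambda y$ for some $\lambda\ne0$, and \eqref{coin} shows that $\nu(p')$ is parallel to $\lambda$. The body $T$ has at most four supporting hyperplanes whose normals are linear factors of $B$. The points $p$ and $p'$ lie on two of them, and we take the product of their equations, scaled to have quadratic part $B$. Theorem \ref{t2} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
The map $(a,p)\mapsto(p,\sigma_ap)$ preserves null sets in both directions. By Theorem \ref{t2}, almost every pair of the given set lies in $Q_j\times Q_j$ for some $j$. Since $T$ is strictly convex, a union of hyperplanes meets $\partial T$ in a null set. So we may assume that the $Q_j$ are irreducible and distinct. If $Q_j$ contains the fraction $s_j$ of the area of $\partial T$, then $\sum s_j\le1$, and $\delta\le\sum s_j^2\le\max s_j$.
\end{proof}

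\subsection{A table for which the exceptional directions matter}\label{s32}

\begin{proposition}\label{counter}
There are strictly convex planar bodies $K$ and $T$, with $\partial K$ of class $C^1$ and $\partial T$ of class $C^\infty$, and a set $\Gamma\subset\partial T$ with the following properties. Every conic meets $\Gamma$ in a null set. The Minkowski billiard agrees with the Euclidean billiard on a set of collisions of positive Liouville measure whose momenta lie in $\Gamma$.
\end{proposition}

\begin{proof}
Put $\delta_j=2^{-j}/10$ for $j\ge1$. Choose integers $M_j\ge4$ such that $4M_j$ divides $M_{j+1}$ and $4\pi M_j/M_{j+1}\le\delta_j$. Let $\psi_j$ be a smooth even $2\pi$-periodic function which equals the indicator of $\{\cos s>0\}$ outside the $\delta_j/2$-neighbourhood of $\frac\pi2+\pi\mathbb Z$. Define $\partial T$ in polar coordinates by
$$r(\theta)=1+\sum_j\eps_j\psi_j(M_j\theta).$$
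Here the numbers $\eps_j>0$ are so small, and decrease so fast, that the curve is smooth and positively curved and $\eps_j>\sum_{k>j}\eps_k$. Let $\Gamma$ consist of the points for which $M_j\theta$ is at distance at least $2\delta_j$ from $\frac\pi2+\pi\mathbb Z$ for every $j$. Since $\sum4\delta_j/\pi<1$, the set $\Gamma$ has positive length.

On $\Gamma$ we have $r'=0$, and the value of $r$ determines the signs of all $\cos M_j\theta$. These signs are independent and equiprobable, so each circle centred at the origin meets $\Gamma$ in a null set. If a conic met $\Gamma$ in a set of positive length, it would be tangent to $\partial T$ at almost every point of that set. The critical points of the squared distance to the origin would then accumulate on an analytic arc of the conic. This arc would lie on a circle centred at the origin and meet $\Gamma$ in positive length, which is impossible.

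Consider the Cantor set of angles $u=2\pi\sum_ke_k/M_k$, where $e_k\in\{0,1\}$. Modulo $2\pi$, the number $M_ju$ lies in $[0,\delta_j]$. Hence on $\Gamma$
$$r(u-\theta)=r(\theta),\qquad r'(u-\theta)=r'(\theta)=0 .$$
The points with polar angles $\theta$ and $u-\theta$, together with their tangent lines, are therefore symmetric about the axis with polar angle $u/2$. So all but at most two points of $\Gamma$ belong to the coincidence set of the Euclidean mirror whose direction $a_u$ is orthogonal to this axis.

Finally, take a nonzero nonatomic even finite measure on the set of all $\pm a_u$, and add to it the arc length of the unit circle. By Minkowski's existence theorem \cite[Section 8.2]{Sch}, a finite even measure of full support is the surface area measure of a convex body $K$. This body is strictly convex because the measure has no atoms, and its boundary has no corners because the measure has full support. The points of $\partial K$ with conormals $\pm a_u$ form a set of positive length, which proves the proposition.
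\end{proof}

\section{Proof of Theorem \ref{t3}}

Normalise directions to have the same length as $a_0$. If projective directions do not accumulate at $a_0$, then a small neighbourhood of $a_0$ contains no two independent ones, and there is nothing to prove. So we assume that they accumulate at $a_0$.

Let $a$ be projective. The derivation of \eqref{dt} does not use convexity, and it shows that $t+2N$ is constant on $S_1'$. So, as in \cite{GM}, the map $\sigma_a:S_1'\to S_2$ is the restriction of an affine involution
$$A_ax=x-2(\pr Nx-c)\,a .$$
Both $N$ and $c$ are determined by the chord through $O_1$ and depend continuously on $a$. Hence $a_0$ is projective too, and $A_a\to A_{a_0}$ as $a\to a_0$. Choose affine coordinates $(y,z)\in\R^{n-1}\times\R$ in which $a_0=\partial_z$ and $A_{a_0}(y,z)=(y,-z)$. Near $O_1$ and $O_2$ the hypersurfaces are the graphs $z=f(y)$ and $z=-f(y)$.

The affine maps $G_a=A_{a_0}A_a$ tend to the identity and send a fixed neighbourhood of $O_1$ in $S_1$ into $S_1$. Let $\mathfrak g$ be the vector space of affine vector fields that are tangent to $S_1$ near $O_1$. As $\mathfrak g$ is finite-dimensional, one neighbourhood serves for all of them. Their flows locally preserve $S_1$: by Peano's theorem, through each point there passes an integral curve inside $S_1$, and integral curves in $V$ are unique. Let $\mathfrak h$ be a complement of $\mathfrak g$ in the space of all affine vector fields. For projective $a$ close to $a_0$ we can write
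$$G_a=\exp(Y_a)\exp(Z_a),\qquad Y_a\in\mathfrak g,\quad Z_a\in\mathfrak h,\quad Y_a,Z_a\to0 .$$
Then $\exp(Z_a)$ also sends a fixed neighbourhood of $O_1$ in $S_1$ into $S_1$.

Suppose that $Z_a\ne0$ along a sequence $a\to a_0$. Along a subsequence, $Z_a/|Z_a|$ tends to a nonzero field $Z\in\mathfrak h$. For $p\in S_1$ near $O_1$, the vector $Z(p)$ is the limit of $(\exp(Z_a)p-p)/|Z_a|$ and so is tangent to $S_1$. Thus $Z\in\mathfrak g$, a contradiction. Therefore $G_a=\exp(Y_a)$ for all projective $a$ in some neighbourhood of $a_0$. This is the neighbourhood in the theorem.

Since $A_{a_0}G_aA_{a_0}=G_a^{-1}$, the reflection $z\mapsto-z$ changes the sign of $Y_a$. This means that
$$Y_a=z\,\partial_{b}-\ell(y)\,\partial_z$$
for a vector $b=b(a)\in\R^{n-1}$ and an affine function $\ell=\ell_a$. In particular, the linear part of $G_a-\mathrm{Id}$ takes values in $\operatorname{span}(a_0,b)$. Its value on $a$ is $-2$ times the $y$-component of $a$. Hence $a\in\operatorname{span}(a_0,b(a))$.

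If the neighbourhood contains $n$ linearly independent projective directions, the corresponding vectors $b$ therefore span $\R^{n-1}$. For each of them, the tangency of $Y_a$ to the graph of $f$ reads
$$\partial_b(f^2)=-2\ell(y).$$
So the gradient of $f^2$ is affine, and $f^2$ coincides near the base point with a polynomial $P$ of degree at most two. Both germs lie on the quadric $z^2=P(y)$. Theorem \ref{t3} is proved.

\end{document}
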